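\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\title[Formal metrics on cohomology Grassmannians]{Geometrically formal metrics on cohomology Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that geometric formality characterizes complex Grassmannians.
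There is an absolute constant $c$ such that, for $k\geq3$ and $l\geq ck$, a closed
oriented Riemannian manifold with the real cohomology algebra of
$\Gr_k(\C^{k+l})$, whose harmonic forms are closed under wedge product, is
homothetic to the Grassmannian. Nothing is assumed about the curvature, the
fundamental group, or the existence of a complex structure. We also prove a local
version, and deduce rigidity results for ABC-geometrically formal and
geometrically Bott--Chern formal Hermitian metrics.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

On a compact symmetric space every harmonic form is parallel, so products of
harmonic forms are harmonic. Sullivan \cite{Sul} observed that this property
restricts the topology of a manifold, and Kotschick \cite{Kot} began the
systematic study of the metrics which have it, called \emph{geometrically formal}.
A basic question in the subject is how far such a metric can be from a symmetric
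one. In dimensions at most four, the real cohomology algebra is that of a
symmetric space, and in every dimension a geometrically formal manifold with the
first Betti number of the torus is a flat torus \cite{Kot}. Other classifications
rely on a curvature condition or on homogeneity \cite{AZ,Bar,KT}.

On complex manifolds the question has been studied for K\"ahler metrics
\cite{GN,Nagy} and for the Hermitian notions of geometric formality defined by
Dolbeault, Bott--Chern, and Aeppli harmonic forms \cite{MS,ST}. Sferruzza
\cite{Sfe} classified the geometrically Dolbeault formal and ABC-geometrically
formal compact complex surfaces. In particular, he showed that a fake quadric with
such a metric is a quotient of the bidisk, by an argument based on
Seiberg--Witten theory. In higher dimensions, Guo and Zheng \cite{GZ} reduced
geometric Bott--Chern formality in Fujiki's class to the existence of a
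geometrically formal K\"ahler metric, and Sferruzza \cite{Sfe2} determined which
generalized flag manifolds are geometrically formal.

These results leave open the converse of the starting observation: \emph{must a
geometrically formal manifold with the cohomology algebra of a symmetric space be
symmetric?} In rank one the answer is no. Every metric on a rational homology
sphere is geometrically formal, and so is every almost K\"ahler metric on a
manifold with the real cohomology of $\mathbb{CP}^l$. The main goal of this paper
is to show that the answer is yes for a large family of complex Grassmannians,
which includes every rank $k\geq3$.

Throughout, $\Gr$ denotes the Grassmannian of $k$-planes in $\C^{k+l}$ with its
symmetric metric. The following three theorems hold for
\begin{equation}\label{eq:range}
k\geq3,\qquad l\geq ck,
\end{equation}
where $c$ is a sufficiently large absolute constant.

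\subsection*{Riemannian manifolds}

\begin{introthm}[Theorem \ref{thm:global}]\label{intro:A}
Let $(M,g)$ be a closed connected oriented manifold of dimension $2kl$ with a
geometrically formal Riemannian metric. Assume that either
\begin{enumerate}
\item $H^\bullet(M;\R)\cong H^\bullet(\Gr;\R)$ as graded algebras, or
\item $M$ is simply connected, $b_2(M)=1$, $b_4(M)=2$, and $H^\bullet(M;\R)$
contains a graded subalgebra isomorphic to $H^\bullet(\Gr;\R)$.
\end{enumerate}
Then $(M,g)$ is homothetic to $\Gr$.
\end{introthm}

Thus $\Gr$ has exactly one geometrically formal metric, up to scaling and
diffeomorphism. We know of no earlier uniqueness theorem of this kind, among all
Riemannian metrics, on a simply connected manifold. Moreover, surgery theory
\cite{Wall} gives infinitely many diffeomorphism types in the homotopy type of
$\Gr$. They are all formal, and even scalable \cite{BM}, but only the standard one
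is geometrically formal. The subalgebra in (2) exists whenever there is a map
$M\to\Gr$ of nonzero degree.

\subsection*{Local structure}

Theorem \ref{intro:A} comes from a statement which needs neither compactness nor
completeness.

\begin{introthm}[Theorem \ref{thm:local}]\label{intro:B}
Let $(M,g)$ be a connected oriented Riemannian manifold of dimension $2kl$. Let
$\cH$ be a graded algebra of closed forms on $M$, isomorphic to
$H^\bullet(\Gr;\R)$, such that $\ast\cH^j\subset\cH$ for $j\leq4$. Then there is a
unique torsion-free connection for which the forms in $\cH$ are parallel. It is
locally symmetric, and it is either flat or modelled on a real form of the complex
symmetric space $SL_{k+l}(\C)/S(GL_k(\C)\times GL_l(\C))$.
\end{introthm}

The closest earlier result is Swann's theorem \cite{Swann} that the fundamental
four-form of an $Sp(n)Sp(1)$-structure, $n\geq3$, is parallel as soon as it is
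closed. There the pointwise type of the form is a hypothesis. Here only the
abstract algebra is given, and the main step is to prove that it determines the
pointwise type (Theorem \ref{thm:pointwise}).

We do this as follows. The algebra contains an almost K\"ahler form $\omega$ and a
four-form $u$, and its multiplication table imposes three identities on the
contractions of $u$ with itself (Proposition \ref{prop:identities}). The first two
force the spectrum of $u$, acting on two-forms, to cluster near $0$ and $1$. Let
$\cJ$ be the spectral subspace near $1$. We compare two errors: the distance of
$u$ from the quadratic expressions in $\cJ$, and the failure of $\cJ$ to be a
Jordan algebra. Each is at most $O(\sqrt{k/l})$ times the other, so both vanish.
The identities then show that $\cJ$ is the algebra of Hermitian $k\times k$
matrices.

The Jordan product of harmonic $(1,1)$-forms goes back to Nagy \cite{Nagy}. The
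stability of an embedded cohomology algebra under the dual Lefschetz operator, and
the resulting bracket, are used in \cite[Lemma~2.1]{Sfe2}. Such algebras are
anticommuting analogues of the Laplacian algebras of Mendes and Radeschi
\cite{MR}. Lemma \ref{lem:wick} is a quantitative form of the familiar principle
that pairs of fermions behave approximately like bosons. The non-Riemannian real
forms are excluded by characteristic classes, in the spirit of Kobayashi and Ono
\cite{KO}. The flat case is excluded by a theorem of Klingler \cite{Kli}, and the
noncompact dual by the work of Prasad and Yeung \cite{PY1,PY2}.

\subsection*{Metric rigidity}

For Hermitian metrics we obtain a counterpart, in the irreducible higher-rank
setting, of the uniformization and rigidity theorems of \cite{Sfe}.

\begin{introthm}[Theorem \ref{thm:hermitian}]\label{intro:C}
Let $X$ be a compact connected complex manifold with
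$H^\bullet(X;\R)\cong H^\bullet(\Gr;\R)$.
\begin{enumerate}
\item If $X$ satisfies the $\partial\bar\partial$-lemma and $g$ is
ABC-geometrically formal, then $(X,g)$ is biholomorphically homothetic to $\Gr$.
\item If $X$ is in Fujiki's class $\mathcal C$ and admits a geometrically
Bott--Chern formal metric, then $X$ is biholomorphic to $\Gr$.
\end{enumerate}
\end{introthm}

We have not computed $c$. The cases $k=2$ and $k\leq l<ck$ remain open, as does
the analogue of Theorem \ref{intro:C} for geometric Dolbeault formality.

Sections \ref{sec:notation} and \ref{sec:prelim} contain the notation and the
linear algebra. Section \ref{sec:algebra} extracts the three identities from the
cohomology algebra, and Section \ref{sec:pointwise} solves them. Theorems
\ref{intro:B}, \ref{intro:A}, and \ref{intro:C} are proved in Sections
\ref{sec:local}, \ref{sec:global}, and \ref{sec:rigidity}, respectively.

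\section{Notation}\label{sec:notation}

We fix $k\geq3$ and put
\[
N=kl,\qquad \delta=k/l,\qquad\text{so that}\qquad
\delta N=k^2,\quad N/l^2=\delta,\quad 1/N\leq\delta.
\]
All constants implicit in $O(\cdot)$ are absolute, and $\delta$ is assumed to be
smaller than a suitable absolute constant. This is the meaning of
\eqref{eq:range}. We omit the symbol $\wedge$.

Let $(V_\R,g)$ be a Euclidean space of dimension $2N$, with an orthogonal complex
structure $J$. Let $\omega=g(J\cdot,\cdot)$, and let $\Lambda$ be the adjoint of
multiplication by $\omega$. The complexification $V=V_\R\otimes\C$ and its exterior
algebra carry the induced Hermitian products. We write $\|\cdot\|$ for operator
norms and $\|\cdot\|_2$ for Hilbert--Schmidt norms. For $B\in\operatorname{End}V$
we set $|B|^2=\frac12\tr(BB^*)$.

Let $\cS$ be the real vector space of Hermitian endomorphisms $A$ of $V$ such that
$\omega(A\cdot,\cdot)=\omega(\cdot,A\cdot)$. It is a Euclidean Jordan algebra with
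unit $\one$, and we write
\[
(A,B)=\tfrac12\tr(AB),\qquad L_AB=A\circ B=\tfrac12(AB+BA),\qquad
P_{A,A'}B=\tfrac12(ABA'+A'BA).
\]
The operators $L_A$ and $P_{A,A'}$ are symmetric, and
\begin{equation}\label{eq:triple}
P_{A,A'}B=A\circ(B\circ A')+A'\circ(A\circ B)-B\circ(A\circ A').
\end{equation}
We denote by $\Pi_0$ the orthogonal projection onto $\R\one$.

Let $\cE^{2m}$ be the real space of complex $2m$-forms $v$ with $J^*\bar v=v$. On
it, the Hermitian product is real and agrees with the bilinear pairing induced by
$\omega$. The map
\[
A\longmapsto x_A:=\omega(A\cdot,\cdot)
\]
is an isometry $\cS\to\cE^2$, with $x_\one=\omega$.

A \emph{Grassmann coframe} is a basis of $V^*$, arranged as a $k\times l$ matrix
$\theta$ and an $l\times k$ matrix $\vartheta$. It defines a $k\times k$ matrix of
two-forms
\[
F=\theta\vartheta.
\]
The algebra $H^\bullet(\Gr;\R)$ is the algebra of invariant forms on a tangent
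space of $\Gr$. It is generated by the forms $\tr F^j$, where $\theta$ is the
standard unitary $(1,0)$-coframe and $\vartheta=i\bar\theta^{\,t}$. The forms
$\tr F,\dots,\tr F^k$ generate it freely in degrees at most $2l$. We call this
algebra the \emph{model}. Its elements
\begin{equation}\label{eq:model}
\omega=\tr F,\qquad u=\frac1{2l}\tr F^2
\end{equation}
give bases $\{\omega\}$ in degree two and $\{\omega^2,u\}$ in degree four.

\section{Preliminaries}\label{sec:prelim}

\subsection{Four-forms as operators}

Let $(E_a)$ be an orthonormal basis of $\cS$, and put $\Psi=\sum_ax_{E_a}E_a$. For
$v\in\cE^4$ and symmetric operators $T,T_1,T_2,T_3$ on $\cS$, define
\begin{gather*}
(\hat vA,B)=(v,x_Ax_B),\qquad \chi_T(B)=\sum_aE_a\,B\,T(E_a),\\
[T]=\tfrac12(\Psi,T\Psi)\in\cE^4,\qquad
\tau(T_1,T_2,T_3)=(T_1\Psi\circ T_2\Psi,T_3\Psi)\in\cE^6.
\end{gather*}
Here $\hat v$ and $\chi_T$ are symmetric operators on $\cS$, and $\tau$ is
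symmetric in its three arguments. We shall also use the seminorm
\[
\|T\|_\flat=\Big\|\sum_a(TE_a)^2\Big\|^{1/2}=\|\chi_{T^2}(\one)\|^{1/2}.
\]

\begin{lemma}\label{lem:basic}
One has
\begin{equation}\label{eq:hat}
\widehat{[T]}=T-\chi_T,\qquad ([T],v)=\tfrac12\tr(T\hat v),\qquad
\|\hat v\|_2^2=6|v|^2,\qquad [\hat v]=3v.
\end{equation}
If $TE_a=t_aE_a$, then $\|\chi_T\|\leq\|\sum_a|t_a|E_a^2\|$. Finally,
\begin{equation}\label{eq:tau-bound}
|\tau(T_1,T_2,T_3)|=O\big(\|T_1\|\,\|T_2\|_\flat\,\|T_3\|_2\big).
\end{equation}
\end{lemma}

\begin{proof}
Expanding the wedge product gives
\[
(x_A^2,x_Bx_{B'})=2(A,B)(A,B')-\tr(ABAB'),
\]
which is the first identity for $T$ of rank one. The second follows from the
definitions. The third holds because a set of four indices splits in six ways into
an ordered pair of pairs. The fourth follows from the second and third. The bound
on $\chi_T$ follows from
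$|(\chi_TB,B')|\leq\sum_a|t_a|\,|E_aB|\,|E_aB'|$ and the Cauchy--Schwarz
inequality.

The multiplication maps $\cS^{\otimes m}\to\cE^{2m}$, $m\leq3$, have norm $O(1)$,
because antisymmetrization is an orthogonal projection. The tensor which defines
$\tau$ has squared norm
\[
\sum_{a,b}|T_1(T_2E_a\circ T_3E_b)|^2
\leq\|T_1\|^2\sum_{a,b}|(T_2E_a)(T_3E_b)|^2
\leq\|T_1\|^2\|T_2\|_\flat^2\|T_3\|_2^2 .\qedhere
\]
\end{proof}

On even forms, the bracket
\[
\{v,v'\}=-\tfrac12\big(\Lambda(vv')-(\Lambda v)v'-v\Lambda v'\big)
\]
is a derivation in each argument. Since $\Lambda v=x_{\hat v\one}$ for
$v\in\cE^4$, formula \eqref{eq:hat} gives $\{x_A,x_B\}=x_{A\circ B}$. Hence
\begin{equation}\label{eq:bracket}
\{x_A,[T]\}=[L_AT+TL_A],\qquad \{[T],[T]\}=\tau(T,T,1).
\end{equation}

\begin{lemma}\label{lem:universal}
For $v\in\cE^4$, the forms $[\hat v^2]$, $\{v,v\}$, and
$\tau(\hat v,\hat v,\hat v)$ are obtained from $v$ by universal expressions in
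$\Lambda$ and the wedge product.
\end{lemma}

\begin{proof}
Let $\mu$ denote multiplication of forms. On pairs of forms,
$\Lambda\mu=\mu(\Lambda_1+\Lambda_2+\Lambda_{12})$, where $\Lambda_{12}$ contracts
one index of each factor by means of $\omega$. These three operators commute, so
$\gamma_j(v,v')=\mu\Lambda_{12}^j(v\otimes v')$ is a universal expression of the
required kind. We have $\gamma_1=-2\{\cdot,\cdot\}$. The matrix $\hat v\Psi$ is, up
to a constant, the matrix of double interior products of $v$. Thus
$\gamma_2(v,v)$ is a fixed nonzero multiple of
$\tr(\hat v\Psi)^2=4[\hat v^2]$. Expanding $(\Lambda_{12}+\Lambda_{13})^2$ gives
\[
\gamma_2(v,\gamma_1(v,v))-\gamma_1(v,\gamma_2(v,v))
=2\mu\Lambda_{12}\Lambda_{13}\Lambda_{23}(v\otimes v\otimes v),
\]
and this is a fixed nonzero multiple of
$\tr(\hat v\Psi)^3=2\tau(\hat v,\hat v,\hat v)$.
\end{proof}

\subsection{Quadratic expressions in a space of two-forms}\label{sub:quadratic}

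Let $\cJ\subset\cS$ be a subspace, with orthogonal projection $\Pi$. Let $\cJ^m$ be
the span of the products of $m$ forms $x_A$, $A\in\cJ$. Let $C$ be a symmetric
operator on $\cJ$, extended by zero, with orthonormal eigenvectors $A_i$ and
eigenvalues $c_i$. We put
\[
x_i=x_{A_i},\qquad x_{ij}=x_{A_i\circ A_j},\qquad K=\chi_C,\qquad
R=\mathsf m(C\otimes C)\mathsf m^*,
\]
where $\mathsf m\colon\cJ\otimes\cJ\to\cS$ is the Jordan product.

\begin{lemma}\label{lem:formulas}
One has $[K^2]=-2[R]$ and, for every symmetric $T$,
\begin{align*}
\tau(C,C,T)&=\textstyle\sum c_ic_j\,x_i\,x_j\,x_{T(A_i\circ A_j)},\\
\tau(C,K,K)&=\textstyle-2\sum c_hc_ic_j\,x_{ij}\,x_h\,x_{P_{A_i,A_j}A_h},\\
\tau(K,K,K)&=\textstyle4\sum c_hc_ic_j\,x_{ij}\,x_{hi}\,x_{hj}.
\end{align*}
\end{lemma}

\begin{proof}
The formula for $\tau(C,C,T)$ is the definition. In a basis $(\psi^a)$ of $V^*$,
the entries of $\Psi$ are $\psi^a\psi_b$, where
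$\psi_b=\sum_{b'}\omega_{bb'}\psi^{b'}$. Since one-forms anticommute,
\[
\Psi B\Psi=-\tr(B\Psi)\Psi\qquad\text{for all }B\in\operatorname{End}V.
\]
Moreover $\tr(A_iA_j\Psi)=2x_{ij}$ and
$\tr(A_iA_hA_j\Psi)=2x_{P_{A_i,A_j}A_h}$. It remains to substitute
$K\Psi=\sum c_iA_i\Psi A_i$ in $[K^2]=\frac14\tr(K\Psi)^2$ and in
$\tau(T,K,K)=\frac12\tr\big((T\Psi)(K\Psi)^2\big)$.
\end{proof}

Suppose that $\cJ$ is a Jordan subalgebra. Then $K$ and $R$ preserve $\cJ$. A
polynomial function of $Y\in\cJ$ defines a form by the substitution $Y=\Pi\Psi$,
which sends $(A,Y)$ to $x_A$. For $u=[C]$ and $U=\hat u=C-K$, Lemma
\ref{lem:formulas} reads
\begin{equation}\label{eq:jordan-case}
\begin{gathered}
{}[U^2]=[C^2-CK-KC-2R],\qquad \{u,u\}=((CY)^2,Y),\\
\tau(U,U,U)=((CY)^2,CY-3KY)-6\tr(CL_YCP_{CY,Y})-4\tr(CL_Y)^3 .
\end{gathered}
\end{equation}
If moreover $C=\Pi$, then on $\cJ$ we have
\begin{equation}\label{eq:R}
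2R=2\textstyle\sum_iL_{A_i}^2=K+L_{K\one}.
\end{equation}

\subsection{Independence of two-forms}

Let $\cJ$ be any subspace with $\|\sum_iA_i^2\|=O(\delta)$, and let $\iota_i$ be
the adjoint of multiplication by $x_i$.

\begin{lemma}\label{lem:wick}
Let $b=(b_{i_1\dots i_m})$ be a symmetric family of complex $q$-forms, with
$2m+q\leq7$. If $\iota_jb_{i_1\dots i_m}$ is symmetric in all $m+1$ indices, then
\[
\Big|\sum x_{i_1}\cdots x_{i_m}b_{i_1\dots i_m}\Big|^2\geq\tfrac12|b|^2,
\qquad\text{where }|b|^2=\sum|b_{i_1\dots i_m}|^2 .
\]
\end{lemma}

\begin{proof}
Regard $Z=\sum x_{i_1}\otimes\dots\otimes x_{i_m}\otimes b_{i_1\dots i_m}$ as a
tensor with $2m+q$ slots. It has $m$ distinguished pairs of slots, in each of which
it lies in the span of the $x_i$. Up to normalization, the left-hand side is
$\sum_\pi\operatorname{sgn}(\pi)\langle\pi Z,Z\rangle$, summed over the
permutations of the slots.

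In a unitary basis, $x_i$ has a skew matrix $X_i$ with $X_i^*X_i=A_i^2$. For
covectors $\xi_i,\zeta_j$ we therefore have
\[
\Big|\Big\langle\sum x_i\otimes\xi_i,\sum\zeta_j\otimes x_j\Big\rangle\Big|
\leq\sum_{i,j}|X_i\bar\zeta_j|\,|X_j\bar\xi_i|=O(\delta)\,|\xi|\,|\zeta|.
\]
Hence a term is $O(\delta)|b|^2$ whenever a distinguished pair of $\pi Z$ and one
of $Z$ share exactly one slot.

In each remaining term, $m-r$ distinguished pairs are matched with each other, and
the other $r$ on either side are contracted with $b$. These terms add up to a
combination with positive coefficients of the sums
$\sum\langle\iota_{\mathbf j}b_{\mathbf{ih}},\iota_{\mathbf i}b_{\mathbf{jh}}\rangle$,
where $\mathbf i,\mathbf j$ are multi-indices of length $r$. By the symmetry
assumption these sums are nonnegative. The terms with $r=0$ contribute $m!|b|^2$.
\end{proof}

\begin{cor}\label{cor:regular}
\begin{enumerate}
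\item A homogeneous polynomial of degree at most three in the $x_i$, whose
coefficients are scalars or one-forms, defines the zero form only if its
coefficients vanish.
\item If $\sum x_ib_i=0$, with $b_i$ of degree at most three, then every $b_i$
lies in the ideal generated by the $x_j$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) the symmetry assumption is empty. In (2), subtract from $(b_i)$ its
orthogonal projection onto the space of families $(\sum_jx_ja_{ij})$ with
$a_{ij}=-a_{ji}$. The relation still holds, and now $\iota_jb_i=\iota_ib_j$. By
Lemma \ref{lem:wick}, the remainder is zero.
\end{proof}

\section{The cohomology algebra of the Grassmannian}\label{sec:algebra}

\begin{prop}\label{prop:identities}
Let $(V_\R,g)$ be an oriented Euclidean space of dimension $2N$. Let $\cH$ be a
graded subalgebra of $\bigwedge^\bullet V_\R^*$, isomorphic to the model, with
$\ast\cH^j\subset\cH$ for $j\leq4$. The isomorphism can be rescaled so that the
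images $\omega,u$ of the forms \eqref{eq:model} have the following properties. One
has $\omega=g(J\cdot,\cdot)$ for an orthogonal complex structure $J$, the form $u$
is $J$-invariant, and $U=\hat u$ satisfies
\begin{align}
U\one&=(1-\delta)\one,\label{R0}\\
[U^2]&=(1-\delta)u-3\delta[\Pi_0],\label{R1}\\
\tau(U,U,U)&=(1-\delta)\{u,u\}-24\,l^{-2}\,\omega u.\label{R2}
\end{align}
Moreover, $\cH$ is generated by $\omega$ and $u$ under products and brackets.
\end{prop}

\begin{proof}
We first treat the model. A Hermitian $k\times k$ matrix $A$ acts on $V$ by
$(\theta,\vartheta)\mapsto(A\theta,\vartheta A)$. This identifies
$\operatorname{Herm}_k(\C)$ with a Jordan subalgebra $\cJ\subset\cS$. In terms of
the matrix trace,
\[
x_A=\tr(AF),\qquad (A,B)=l\tr(AB),\qquad \Pi\Psi=F/l,\qquad u=[\Pi].
\]
For $C=\Pi$ we get $KB=l^{-1}(\tr B)\one=\delta\Pi_0B$ on $\cJ$. This gives
\eqref{R0}, and \eqref{R1} follows from \eqref{eq:jordan-case} and \eqref{eq:R}.
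Next,
\[
(Y^2,KY)=\tr_\cJ(L_YP_{Y,Y})=\tr Y^2\tr Y,\qquad
4\tr_\cJ L_Y^3=k\tr Y^3+3\tr Y^2\tr Y.
\]
Thus $\tau(U,U,U)=(l-k)\tr Y^3-12\tr Y^2\tr Y$. Since $\omega=l\tr Y$,
$2u=l\tr Y^2$, and $\{u,u\}=l\tr Y^3$, this is \eqref{R2}. The last assertion
follows from
\begin{equation}\label{eq:witt}
\{\tr F^2,\tr F^j\}=2j\tr F^{j+1}.
\end{equation}

Now consider $\cH$. A generator of $\cH^2$ can be written as
$\sum a_je^{2j-1}e^{2j}$ in an orthonormal basis, with all $a_j\neq0$. Its Hodge
dual is proportional to its $(N-1)$-st power, so all the $a_j^2$ are equal. After
rescaling the isomorphism by $t^j$ in degree $2j$, we have
$\omega=g(J\cdot,\cdot)$.

Primitive elements are defined by the vanishing of a product with a power of
$\omega$, and $\Lambda$ is determined by the Lefschetz decomposition. Hence the
isomorphism commutes with $\Lambda$. Let $u'$ be the primitive part of $u$. For the
orientation $\omega^N$, Weil's formula reads
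\[
(N-4)!\,\ast u'=\omega^{N-4}J^*u'.
\]
By hard Lefschetz $J^*u'$ lies in $\cH^4$, and it is primitive, so $J^*u'=\pm u'$.
The sign is that of $u'^2\omega^{N-4}/\omega^N$, which is positive in the model.
Therefore $u\in\cE^4$. By Lemma \ref{lem:universal}, the remaining assertions pass
from the model to $\cH$.
\end{proof}

\section{Four-forms of Grassmannian type: a classification}\label{sec:pointwise}

Let $G=(GL_k(\C)\times GL_l(\C))/\C^*$ act on Grassmann coframes by
$(\theta,\vartheta)\mapsto(a\theta b^{-1},b\vartheta a^{-1})$. The \emph{flip}
$(\theta,\vartheta)\mapsto(\vartheta^t,-\theta^t)$ changes $F$ into $F^t$. Both
operations preserve the forms \eqref{eq:model}.

\begin{thm}\label{thm:pointwise}
If $u\in\cE^4$ satisfies \eqref{R0}--\eqref{R2}, then \eqref{eq:model} holds in
some Grassmann coframe whose entries $\theta_{ia}$ are orthonormal. The entries of
$F$ have the same complex span as the forms $x_{A_i}$, for an orthonormal family
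$A_i\in\cS$ with $\sum A_i^2=\delta\one$. Any two Grassmann coframes satisfying
\eqref{eq:model} differ by an element of $G$, possibly followed by the flip.
\end{thm}

The proof occupies this section.

\subsection{The spectral gap}

Since $\chi_{\Pi_0}=1/N$, equations \eqref{R1} and \eqref{eq:hat} give
\[
U^2-\chi_{U^2}=(1-\delta)U-3\delta(\Pi_0-1/N).
\]
Choose the $E_a$ to be eigenvectors of $U$, with eigenvalues $t_a$. Evaluating at
$\one$ and using \eqref{R0}, we obtain
\begin{equation}\label{eq:einstein}
\sum_at_a^2E_a^2=3\delta(1-1/N)\one .
\end{equation}
By Lemma \ref{lem:basic}, $\|\chi_{U^2}\|\leq3\delta$, so
$\|U^2-(1-\delta)U\|\leq6\delta$. Every $t_a$ is therefore either $O(\delta)$ or
$1+O(\delta)$.

Let $\cJ$ be the sum of the eigenspaces of the second kind, and put $\Pi'=1-\Pi$.
Then $\one\in\cJ$. By \eqref{eq:einstein}, an orthonormal basis $(A_i)$ of $\cJ$
satisfies
\begin{equation}\label{eq:flat}
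\Big\|\sum_iA_i^2\Big\|=O(\delta),\qquad
\sum_i|A_i\circ B|^2=O(\delta)|B|^2\quad(B\in\cS),\qquad
\|\mathsf m\|=O(\sqrt\delta).
\end{equation}
Consequently $\|\chi_C\|=O(\delta)\|C\|$ for every symmetric operator $C$ on $\cJ$.
The equation $C-\Pi\chi_C\Pi=U\Pi$ thus has a unique solution, and
$\|C-\Pi\|=O(\delta)$. We fix this $C$, use the notation of Section
\ref{sub:quadratic}, and set
\[
w=u-[C],\qquad W=\hat w,\qquad \varepsilon=\|\Pi'\mathsf m\|_2 .
\]
Since $U$ commutes with $\Pi$, we have
\begin{equation}\label{eq:W}
U=C-K+W,\qquad \Pi W\Pi=0,\qquad \Pi'K\Pi=\Pi'W\Pi,\qquad
\|K\|+\|W\|=O(\delta).
\end{equation}
In particular $w$ is orthogonal to $\cJ^2$. The number $\varepsilon$ vanishes
exactly when $\cJ$ is a Jordan subalgebra.

\subsection{The spectral subspace is a Jordan algebra}

\begin{lemma}\label{lem:four}
$|w|=O(\sqrt\delta\,\varepsilon)$.
\end{lemma}

\begin{proof}
By \eqref{R1}, the distance from $[U^2]$ to $\cJ^2$ is $(1-\delta)|w|$. Since
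$W-K=U-C$ commutes with $\Pi$, the operator $U^2-(W-K)^2$ is supported on $\cJ$.
By Lemma \ref{lem:formulas},
\[
[U^2]\equiv-2[R]+[W^2-WK-KW]\pmod{\cJ^2}.
\]
The last term has norm $O(\delta|w|)$ by \eqref{eq:W}. Furthermore,
$\|R-\Pi R\Pi\|_2=O(\|\mathsf m\|\varepsilon)$. Hence
$(1-\delta)|w|=O(\delta|w|+\sqrt\delta\,\varepsilon)$.
\end{proof}

\begin{lemma}\label{lem:six}
$\varepsilon=O(\sqrt\delta\,|w|)$.
\end{lemma}

\begin{proof}
Let $\rho(v)$ be the distance from a six-form $v$ to $\cJ^3$, and let $U_0=C-K$.

\smallskip\noindent\textit{Step 1. We replace $u$ by $[C]$ in \eqref{R2}.}
By \eqref{eq:einstein} and \eqref{eq:flat}, $\|U\|_\flat$ and $\|C\|_\flat$ are
$O(\sqrt\delta)$. The same holds for $K$. Indeed, $[K^2]=-2[R]$ and
\eqref{eq:hat} give
\[
0\leq\chi_{K^2}(\one)=K^2\one+2R\one-2\chi_R(\one)\leq O(\delta)\one,
\]
because $K$ preserves positive endomorphisms, $K\one=\sum c_iA_i^2$,
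$R\one=\sum c_i^2A_i^2$, and $\chi_R(\one)\geq0$.

By \eqref{eq:hat} and \eqref{eq:bracket}, we have $\{u,u\}=\frac19\tau(U,U,1)$ and
$\tau(C,C,1)=\frac19\tau(U_0,U_0,1)$. We now replace $U$ by $U_0$ one argument at a
time, applying \eqref{eq:tau-bound} with $T_3=W$. This gives
\[
|\tau(U,U,U)-\tau(U_0,U_0,U_0)|+|\{u,u\}-\tau(C,C,1)|=O(\sqrt\delta\,|w|).
\]
Also $l^{-2}\rho(\omega u)\leq l^{-2}|\omega w|=O(\sqrt\delta\,|w|)$. Thus
\eqref{R2} yields
\begin{equation}\label{eq:compare}
(1-\delta)\rho(\tau(C,C,1))\leq\rho(\tau(U_0,U_0,U_0))+O(\sqrt\delta\,|w|).
\end{equation}

\smallskip\noindent\textit{Step 2. The right-hand side of \eqref{eq:compare} is
$O(\delta\varepsilon+\sqrt\delta\,|w|)$.}
The form $\tau(C,C,C)$ lies in $\cJ^3$. By Lemma \ref{lem:formulas} and
\eqref{eq:W},
\[
\rho(\tau(C,C,K))=O(\|\Pi'K\mathsf m\|_2)
=O(\|\Pi'W\Pi\|_2\|\mathsf m\|+\|K\|\varepsilon)
=O(\sqrt\delta\,|w|+\delta\varepsilon).
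\]
Up to constants, $\tau(C,K,K)$ and $\tau(K,K,K)$ are the images under
multiplication of the tensors
$\mathsf m(C\otimes C)\mathsf n_r^*\in\cS^{\otimes3}$, $r=1,2$, where
$\mathsf n_r\colon\cJ\otimes\cJ\to\cS\otimes\cS$ is given by
\[
\mathsf n_1(A\otimes B)=\sum_hc_h\,A_h\otimes P_{A,B}A_h,\qquad
\mathsf n_2(A\otimes B)=\sum_hc_h\,(A_h\circ A)\otimes(A_h\circ B).
\]
Their distances from $\cJ^3$ are $O(\delta\varepsilon)$, provided that
\begin{equation}\label{eq:n}
\|\mathsf n_r\|=O(\delta),\qquad
\|(1-\Pi\otimes\Pi)\mathsf n_r\|_2=O(\sqrt\delta\,\varepsilon).
\end{equation}

For $r=1$, two applications of \eqref{eq:flat} give
\[
\sum_h\Big|\sum_iA_iA_hB_i\Big|^2=O(\delta)\sum_{h,i}|A_hB_i|^2
=O(\delta^2)\sum_i|B_i|^2,
\]
which is the first bound. For the second, by \eqref{eq:triple} it is enough to
estimate $\sum_h\|\Pi'L_{A_h}\mathsf m\|_2^2$. This is at most
\[
2\sum_h\|L_{A_h}\Pi'\mathsf m\|_2^2
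+2\|\mathsf m\|^2\sum_h\|\Pi'L_{A_h}\Pi\|_2^2=O(\delta\varepsilon^2),
\]
by \eqref{eq:flat} and because $\sum_h\|\Pi'L_{A_h}\Pi\|_2^2=\varepsilon^2$.

For $r=2$, the first bound follows from $\|\sum_hL_{A_h}^2\|=O(\delta)$ and the
Cauchy--Schwarz inequality. For the second, write
\[
(1-\Pi\otimes\Pi)\mathsf n_2=\sum_hc_h\big(\Pi'L_{A_h}\Pi\otimes L_{A_h}\Pi
+\Pi L_{A_h}\Pi\otimes\Pi'L_{A_h}\Pi\big).
\]
By \eqref{eq:flat}, the map $B\mapsto L_B\Pi$ has norm $O(\sqrt\delta)$ with values
in the Hilbert--Schmidt operators. Each of the two sums therefore has norm
$O(\sqrt\delta\,\varepsilon)$. This proves \eqref{eq:n}.

\smallskip\noindent\textit{Step 3. The left-hand side of \eqref{eq:compare}
controls $\varepsilon$.}
Every form congruent to $\tau(C,C,1)$ modulo $\cJ^3$ equals $\sum x_ix_jb_{ij}$,
where
\[
b_{ij}=c_ic_j\,x_{\Pi'(A_i\circ A_j)}+\sum_hz_{ijh}x_h
\]
and $z$ is totally symmetric. Since $\iota_hb_{ij}=z_{ijh}$, Lemma \ref{lem:wick}
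gives $\rho(\tau(C,C,1))\geq\varepsilon/2$. We conclude that
$\varepsilon=O(\delta\varepsilon+\sqrt\delta\,|w|)$.
\end{proof}

Lemmas \ref{lem:four} and \ref{lem:six} give $\varepsilon=O(\delta\varepsilon)$.
Hence $\varepsilon=0$ and $w=0$: the space $\cJ$ is a Euclidean Jordan algebra, and
$u=[C]$.

\subsection{Identification of the Jordan algebra}

We use the structure theory of Euclidean Jordan algebras in
\cite[Chapters III--V]{FK}. By Corollary \ref{cor:regular}(1) and
\eqref{eq:jordan-case}, the identities \eqref{R1} and \eqref{R2} become
\begin{equation}\label{J1}
C^2-CK-KC-2R=(1-\delta)C-3\delta\Pi_0\quad\text{on }\cJ
\end{equation}
and, for all $Y\in\cJ$,
\begin{equation}\label{J2}
\begin{split}
\big((CY)^2,CY-(1-\delta)Y-3KY\big)&-6\tr(CL_YCP_{CY,Y})-4\tr(CL_Y)^3\\
&=-12\,l^{-2}(\one,Y)(CY,Y).
\end{split}
\end{equation}

The term $CK+KC+2R$ comes from a bilinear map in $C$ of norm $O(\delta)$. If $C'$
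is another solution of \eqref{J1} with $\|C'-\Pi\|=O(\delta)$, subtraction gives
$\|C-C'\|=O(\delta)\|C-C'\|$, so $C'=C$. Hence $C$ commutes with all orthogonal
automorphisms of $\cJ$, and in particular with the identity component of
$\operatorname{Aut}\cJ$. The fixed space of this group is the center of $\cJ$, and
the group acts irreducibly on the trace-free part of each simple ideal. It follows
that $C$ preserves the center.

\begin{lemma}\label{lem:simple}
The Jordan algebra $\cJ$ is simple.
\end{lemma}

\begin{proof}
Among the units of the simple ideals, choose $e$ with $\nu=(e,e)$ minimal. On
$\cJ$, the operator $L_e$ is the orthogonal projection onto the corresponding
ideal. Write the dimension of this ideal as $s\nu$.

We compute $(\{x_e,u\},u)$ by \eqref{eq:bracket}, first with $u=\frac13[U]$ and
then with $u=[C]$. By \eqref{eq:einstein},
\[
\delta(1-1/N)\nu=\tfrac13\tr(L_eU^2)=\tr(L_eCU)=s\nu(1+O(\delta)).
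\]
Thus $s=\delta+O(\delta^2)$.

The element $z=Ce-e$ is central and $|z|=O(\delta\sqrt\nu)$. By minimality of
$\nu$, it has operator norm $O(\delta)$. Put $\eta=(z,e)/\nu$, so that
$P_{Ce,e}=(1+\eta)L_e$ on $\cJ$. We have $(Ke,e)=\tr(CL_e)$ and
$(Re,e)=\tr(CL_e)^2$, while $\tr(CL_e)^j=s\nu(1+O(\delta))$ for $j\leq3$. Now
evaluate the quadratic form \eqref{J1} and the cubic form \eqref{J2} at $e$, and
divide by $\nu$. We obtain
\[
\eta+\delta-4s=-3\delta\,\frac\nu N+O(\delta^2),\qquad
\eta+\delta-13s=-12\delta\,\frac\nu N+O(\delta^2).
\]
Hence $s=\delta\nu/N+O(\delta^2)$, and so $\nu/N=1+O(\delta)>\frac12$. By the
choice of $e$, there is only one simple ideal.
\end{proof}

\begin{lemma}\label{lem:herm}
One has $C=\Pi$, $\sum A_i^2=\delta\one$, and
$\cJ\cong\operatorname{Herm}_k(\C)$.
\end{lemma}

\begin{proof}
The operator $C$ is a positive scalar $a$ on $\R\one$ and a positive scalar on its
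orthogonal complement. Evaluating \eqref{R0}, \eqref{J1}, and \eqref{J2} at $\one$,
and simplifying the last two equations with the first, gives
\begin{gather*}
aN-\tr C=(1-\delta)N,\qquad a\tr C+2\tr C^2=3\delta N,\\
2a^2\tr C+6a\tr C^2+4\tr C^3=12a\delta N.
\end{gather*}
The last two equations imply $\tr\big(C(C-a)(2C+a)\big)=0$, so $C=a\Pi$. The second
now reads $a^2\dim\cJ=\delta N$, and the first becomes $(a-1)(a+\delta)=0$. Hence
$C=\Pi$ and $\dim\cJ=k^2$.

By \eqref{R0}, $\sum A_i^2=K\one=\delta\one$. Then \eqref{eq:R} and \eqref{J1} give
$K=\delta\Pi_0$ on $\cJ$. Let $r$ be the rank of $\cJ$ and let $f$ be a primitive
idempotent. We have $(f,\one)=N/r$, and $P_{f,f}$ projects $\cJ$ onto $\R f$.
Therefore
\[
1=\tr_\cJ P_{f,f}=(Kf,f)=\delta N/r^2,
\]
so $r=k$. The only simple Euclidean Jordan algebra of rank $k$ and dimension $k^2$
is $\operatorname{Herm}_k(\C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
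Complexifying Lemma \ref{lem:herm}, we get a unital Jordan homomorphism
$M_k(\C)\to\operatorname{End}V$ which commutes with adjoints. By \cite{JR}, it is
the direct sum of a homomorphism on a subspace $V_+$ and an antihomomorphism on a
subspace $V_-$. Its values are $\omega$-self-adjoint, so
$\omega([A,B]v,v')=0$ when $v,v'$ lie in the same summand. Since the images of the
commutators span each summand, $V_+$ and $V_-$ are isotropic. Hence both have
dimension $N$.

Choose a unitary identification $\theta$ of $V_+$ with the $k\times l$ matrices,
under which $M_k(\C)$ acts by left multiplication. The two summands are orthogonal,
being inequivalent modules over an algebra closed under adjoints. Extend $\theta$
by zero on $V_-$, and define $\vartheta$, vanishing on $V_+$, by
$\omega=\tr(\theta\vartheta)$. Then $x_A=\tr(AF)$, and
$u=[\Pi]=\frac1{2l}\tr F^2$.

The complex-linear extension of $U$ depends only on $\omega$ and $u$. A linear map
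preserving these two forms therefore normalizes $\cJ\otimes\C=M_k(\C)$, and induces
a Jordan automorphism of it. Such an automorphism is inner, up to transposition.
After composing with an element of $GL_k(\C)$, and possibly with the flip, the map
centralizes $M_k(\C)$. It then preserves $V_\pm$, acts on $V_+$ through
$GL_l(\C)$, and is determined on $V_-$ by $\omega$.
\end{proof}

\section{The locally symmetric connection}\label{sec:local}

We shall use the following consequence of Cartan's lemma.

\begin{lemma}\label{lem:cartan}
Let $\xi_{aj}$, $j=1,2,3$, be linearly independent one-forms, and let $b_a$ be
two-forms such that $\sum_ab_a\xi_{aj}=0$ for each $j$. Then all the $b_a$ vanish.
\end{lemma}

\begin{proof}
Complete the $\xi_{aj}$ to a basis, and fix $j$. The part of the relation of degree
one in the $\xi_{\bullet j}$ shows that every monomial of $b_a$ contains one of
these forms. A monomial of degree two cannot do so for three values of $j$.
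\end{proof}

\begin{thm}\label{thm:local}
Let $(M,g)$ and $\cH$ be as in Theorem \ref{intro:B}. Near every point there is a
smooth Grassmann coframe such that $\cH$ is generated by the forms $\tr F^j$, and
there are unique matrices of one-forms $\alpha,\beta$, with $\tr\alpha=0$, such
that
\begin{equation}\label{eq:structure}
d\theta=-\alpha\theta-\theta\beta,\qquad d\vartheta=-\beta\vartheta-\vartheta\alpha .
\end{equation}
For some constant $\lambda\in\C$,
\begin{equation}\label{eq:curvature}
d\alpha+\alpha\alpha=\lambda(\theta\vartheta-\omega/k),\qquad
d\beta+\beta\beta=\lambda(\vartheta\theta-\omega/k).
\end{equation}
These matrices define the unique torsion-free connection $\nabla$ on $M$ for which
$\cH$ is parallel. Its curvature is parallel. If $\lambda\neq0$, it is modelled on
a real form of $SL_{k+l}(\C)/S(GL_k(\C)\times GL_l(\C))$.
\end{thm}

\begin{proof}
The volume form spans $\cH^{2N}$. By Poincar\'e duality, evaluation at any point is
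injective on $\cH$, so Proposition \ref{prop:identities} applies pointwise. The
rescaling can be taken constant, because $\omega^N$ is a constant multiple of the
volume form. By Theorem \ref{thm:pointwise}, the pair $(\omega,u)$ takes values in
a single orbit of $GL_{2N}(\C)$. Hence smooth local coframes satisfying
\eqref{eq:model} exist. By \eqref{eq:witt}, the forms $\tr F^j$ generate $\cH$, and
so they are closed. Corollary \ref{cor:regular} applies to the entries of $F$.

\smallskip\noindent\textit{Step 1. The matrix $\alpha$.}
Since $\tr(F\,dF)=0$, Corollary \ref{cor:regular} gives $dF=D(F)$ for a unique
one-form $D$ with values in $\operatorname{End}M_k(\C)$. By uniqueness, $D$ is
smooth. Closedness of $\tr F^2$ and $\tr F^3$ implies
$\tr(Y\,DY)=\tr(Y^2DY)=0$ for every matrix $Y$. The quadratic and cubic trace forms
determine the Jordan product, so $D$ takes values in the Jordan derivations of
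$M_k(\C)$, which are commutators. Thus
\begin{equation}\label{eq:dF}
dF=F\alpha-\alpha F
\end{equation}
for a unique trace-free $\alpha$.

\smallskip\noindent\textit{Step 2. The matrix $\beta$.}
Put $\Theta=d\theta+\alpha\theta$ and $\Theta'=d\vartheta+\vartheta\alpha$. Denote
the rows of $\theta,\Theta$ by $\theta_i,\Theta_i$, and the columns of
$\vartheta,\Theta'$ by $\vartheta_j,\Theta'_j$. Equation \eqref{eq:dF} says that
$\Theta_i\vartheta_j=\theta_i\Theta'_j$ for all $i,j$. Reduce modulo the entries of
$\theta_i$ and apply Lemma \ref{lem:cartan}, using $k\geq3$. This gives
$\Theta_i=-\theta_i\beta_i$, and likewise $\Theta'_j=-\beta'_j\vartheta_j$, for
some matrices of one-forms. They satisfy
\[
\theta_i(\beta_i-\beta'_j)\vartheta_j=0.
\]
This equation holds separately for the component of $\beta_i-\beta'_j$ along each
$\theta_h$ and each $\vartheta_h$. Hence $\beta_i-\beta'_j$ has components only
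along $\theta_i$ and $\vartheta_j$. It follows that the $\theta$-part of $\beta'_j$
does not depend on $j$, and the $\vartheta$-part of $\beta_i$ does not depend on
$i$. Let $\beta$ be the sum of these two parts.

Then $\beta_i-\beta$ is the $\theta_i$-component of $\beta_i-\beta'_j$. Therefore
$\theta_i(\beta_i-\beta)\vartheta_j=0$, and so $\theta_i(\beta_i-\beta)=0$. In the
same way, $(\beta'_j-\beta)\vartheta_j=0$. This proves \eqref{eq:structure}. The
map $\beta\mapsto\theta\beta$ is injective, so $\beta$ is unique and smooth.
Conversely, \eqref{eq:structure} implies \eqref{eq:dF}, which determines $\alpha$.

\smallskip\noindent\textit{Step 3. The curvature.}
Put $\Omega=d\alpha+\alpha\alpha$ and $\Omega'=d\beta+\beta\beta$. Differentiating
\eqref{eq:structure} gives $\Omega\theta=\theta\Omega'$ and
$\Omega'\vartheta=\vartheta\Omega$. Hence $\Omega F=F\Omega$. Apply Corollary
\ref{cor:regular}(2) to the off-diagonal entries of this equation. It shows that
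$\Omega_{ih}$, $h\neq i$, and $\Omega_{ii}-\Omega_{jj}$ are linear combinations of
the entries of $F$. As $\tr\Omega=0$, at each point $\Omega=\phi(F)$ for a linear
map $\phi$. By Corollary \ref{cor:regular}(1), $[\phi(Y),Y]=0$ for all $Y$.

A linear map of $M_k(\C)$ with this property is the sum of a scalar multiple of the
identity map and a map into the center \cite{Bre}. Thus
$\Omega=\lambda(F-\omega/k)$ for a function $\lambda$. Then
$\theta\big(\Omega'-\lambda(\vartheta\theta-\omega/k)\big)=0$, and Lemma
\ref{lem:cartan} gives the second equation in \eqref{eq:curvature}. The Bianchi
identity and \eqref{eq:dF} yield $d\lambda\,(F-\omega/k)=0$, so $\lambda$ is
constant.

\smallskip
By Theorem \ref{thm:pointwise}, the stabilizer of $(\omega,u)$ has the same Lie
algebra as $G$. Hence $(\alpha,\beta)$ defines the unique torsion-free connection
on $TM\otimes\C$ which preserves $\omega$ and $u$. By uniqueness, it is globally
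defined and real. By \eqref{eq:curvature}, its curvature is $\lambda$ times a fixed
$G$-invariant tensor, so it is parallel. The same computation applies to $\Gr$,
whose constant $\lambda_0$ is nonzero. If $\lambda\neq0$, the complexified
curvature is thus a nonzero multiple of that of $\Gr$, which proves the last
assertion.
\end{proof}

\begin{rmk}
Locally, $\nabla$ need not preserve $g$. A real Grassmann coframe, declared
orthonormal, also gives an algebra stable under $\ast$, with $J$ equal to the flip
up to sign. Thus the hypotheses hold on
$SL_{k+l}(\R)/S(GL_k(\R)\times GL_l(\R))$, for any reduction of the isotropy
structure to a maximal compact subgroup.
\end{rmk}

\section{Geometrically formal cohomology Grassmannians: a classification}
\label{sec:global}

Let $(M,g)$ be as in Theorem \ref{intro:A}, and let $\cH$ consist of the harmonic
representatives of the given copy of $H^\bullet(\Gr;\R)$. It is an algebra, by
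geometric formality. In both cases it contains all harmonic forms of degrees
$2N-4$, $2N-2$, and $2N$, by Poincar\'e duality. Hence Theorem \ref{thm:local}
applies.

The flip replaces $\alpha$ by $-\alpha^t$ and $\lambda$ by $-\lambda$. If
$\lambda\neq0$, the coframes with a fixed value of $\lambda$ therefore form a
principal $G$-bundle. We then have $TM\otimes\C=T_+\oplus T_-$, where
$T_+=\ker\vartheta$ and $T_-=\ker\theta\cong T_+^*$.

\subsection{Characteristic classes}

In this subsection we assume that $\lambda\neq0$ and that we are in case (1) of
Theorem \ref{intro:A}. Locally $T_+=S\otimes Q^*$, with $S$ and $Q$ of ranks $k$
and $l$. These bundles need not exist globally. However, $G$ has the Lie algebra of
$S(GL_k\times GL_l)$, so Chern--Weil theory defines their classes in
$H^\bullet(M;\C)$, normalized by $c_1(S)+c_1(Q)=0$. By \eqref{eq:curvature},
\[
c(S)=\det\Big(1+\frac{i\lambda}{2\pi}\theta\vartheta\Big),\qquad
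c(Q)=\det\Big(1+\frac{i\lambda}{2\pi}\vartheta\theta\Big)=c(S)^{-1},
\]
since $\tr(\vartheta\theta)^j=-\tr F^j$. In degrees at most $2l$, the algebra
$H^\bullet(M;\C)$ thus agrees with the polynomial ring
$\mathcal R=\C[c_1(S),\dots,c_k(S)]$. In particular,
\begin{equation}\label{eq:c1}
c_1(T_+)=(k+l)c_1(S)\neq0 .
\end{equation}

\begin{lemma}\label{lem:nosplit}
Let $I$ be an almost complex structure on $M$ which preserves $\omega$ and $u$.
Then $I$ acts as $\pm i$ on $T_+$ and as $\mp i$ on $T_-$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:pointwise}, either $I$ lies pointwise in $G$, or it exchanges
$T_+$ and $T_-$. In the second case $T_+\cong T_+^*$, contrary to \eqref{eq:c1}.
Hence $I|_{T_+}=i\,\sigma\otimes\sigma'$, where $\sigma$ and $\sigma'$ are
involutions of $S$ and $Q^*$, determined up to a common sign. They are defined on a
connected cover $\widetilde M\to M$ of degree at most two. We show that both are
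scalar.

Suppose that $\sigma$ is not scalar. Its eigenspaces give a factorization
$p=p_1p_2$ of
\[
p(t)=t^k+c_1(S)t^{k-1}+\dots+c_k(S)
\]
into monic polynomials of positive degree over $H^\bullet(\widetilde M;\C)$. If
$\widetilde M=M$, then $p$ factors over $\mathcal R$. Otherwise the deck
transformation exchanges $p_1$ and $p_2$. Then $p_1+p_2$ has coefficients in
$\mathcal R$, and the products of pairs of coefficients of $p_1-p_2$ form a
symmetric matrix over $\mathcal R$. Its $2\times2$ minors vanish in cohomology and
have degree at most $4k\leq2l$, so they vanish in $\mathcal R$. Hence
$(p_1-p_2)^2$ is a constant times a square over the fraction field of
$\mathcal R$. As $4p=(p_1+p_2)^2-(p_1-p_2)^2$, in either case $p$ factors over an
extension of degree at most two. This is impossible: $p$ has Galois group
$\mathfrak S_k$, and the alternating group is transitive for $k\geq3$.

We may therefore take $\sigma=1$, and $\sigma'$ is then defined on $M$. If it is
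not scalar, $c_l(Q)$ is a product of two elements of $\mathcal R$ of positive
degree. Up to sign, $c_l(Q)$ is the complete symmetric polynomial $h_l$ in the
Chern roots of $S$. Setting all but three roots equal to zero, we reach a
contradiction with the known fact that the projective plane curve $h_l(x,y,z)=0$ is
smooth, and hence irreducible.

We recall the proof of this fact. If $h_l(x,y,z)=0$, division with remainder gives
\[
f(t):=t^{l+2}-at-b=(t-x)(t-y)(t-z)\,h_{l-1}(t,x,y,z)
\]
for some $a,b$, not both zero. The partial derivatives of $h_l$ are the values of
the last factor at $t=x,y,z$. At a singular point, $x$, $y$, and $z$ would thus be
multiple roots of $f$. But $(l+2)f-tf'$ is a nonzero polynomial of degree at most
one. So $x=y=z$ would be a root of $f$ of multiplicity at least four, and a
multiple root of that polynomial, which is absurd.
\end{proof}

\subsection{Classification}

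\begin{thm}\label{thm:global}
Under either assumption of Theorem \ref{intro:A}, $(M,g)$ is homothetic to $\Gr$.
\end{thm}

\begin{proof}
(1) We have $\chi(M)=\binom{k+l}{k}\neq0$. By \cite{Kli}, a closed manifold with a
flat torsion-free connection and a parallel volume form has Euler characteristic
zero. Hence $\lambda\neq0$.

The almost complex structure $J$ of Proposition \ref{prop:identities} preserves
$\omega$ and $u$. By Lemma \ref{lem:nosplit}, it is $\nabla$-parallel. Thus $g$ is
parallel, and $(M,g,J)$ is a locally symmetric K\"ahler manifold. After a flip we
may assume that $T_+=T^{1,0}M$. In the coframe of Theorem \ref{thm:pointwise}, in
which $\theta$ is orthonormal, we then have $\vartheta=i\bar\theta^{\,t}$. So there
is a linear isometry with a tangent space of $\Gr$ under which the two curvature
tensors differ by the factor $\lambda/\lambda_0$, which must be real. By Cartan's
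theorem, the universal cover of $M$ is homothetic to $\Gr$ or to its noncompact
dual.

In the second case, since $k\neq l$, the deck group is a torsion-free cocompact
lattice in $PU(k,l)$. It is arithmetic by Margulis' theorem \cite{Mar}, because the
real rank is $k\geq2$. Prasad and Yeung \cite{PY1,PY2} proved that, in type $A_n$
with $n>4$, no quotient by such a lattice has the Betti numbers of the compact
dual. Hence $M$ is covered by $\Gr$. The Euler characteristics are equal, so the
covering has degree one.

(2) Let $\Sigma$ be the simply connected affine symmetric space on which $\nabla$
is modelled. The developing map $M\to\Sigma$ is a local diffeomorphism with compact
domain, hence a diffeomorphism. Thus $\Sigma$ is compact and $\lambda\neq0$.

Let $\mathfrak g=\mathfrak h\oplus\mathfrak q$, with
$\mathfrak h=[\mathfrak q,\mathfrak q]$, be its transvection algebra. It is a real
form of $\mathfrak{sl}_{k+l}(\C)$. Choose a compatible Cartan decomposition
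$\mathfrak g=\mathfrak k\oplus\mathfrak p$. By Mostow's decomposition \cite{Mos},
$\Sigma$ is the total space of a vector bundle with fiber
$\mathfrak p\cap\mathfrak q$. Hence $\mathfrak q\subset\mathfrak k$, so
$\mathfrak g$ is compact and $(M,\nabla)$ is $\Gr$ with its Levi--Civita
connection.

The parallel form $\omega$ is then the K\"ahler form of a symmetric K\"ahler
structure $(g_0,J_0)$, and $T_\pm$ are the eigenbundles of $J_0$. By Theorem
\ref{thm:pointwise}, $J$ commutes or anticommutes with $J_0$. If it anticommuted,
it would send $g_0$ to $-g_0$. Two commuting complex structures compatible with the
same symplectic form are equal, so $J=J_0$ and $g=g_0$.
\end{proof}

\section{Metric rigidity}\label{sec:rigidity}

A Hermitian metric is \emph{geometrically Bott--Chern formal} if its Bott--Chern
harmonic forms are closed under wedge product. It is \emph{ABC-geometrically
formal} if the sum of the spaces of Bott--Chern and Aeppli harmonic forms is closed
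under $\partial$, $\bar\partial$, and wedge product \cite{MS}.

\begin{thm}\label{thm:hermitian}
Let $X=(M,I)$ be a compact connected complex manifold with the real cohomology
algebra of $\Gr$.
\begin{enumerate}
\item If $X$ satisfies the $\partial\bar\partial$-lemma and $g$ is
ABC-geometrically formal, then $(X,g)$ is biholomorphically homothetic to $\Gr$.
\item If $X$ is in Fujiki's class $\mathcal C$ and admits a geometrically
Bott--Chern formal metric, then $X$ is biholomorphic to $\Gr$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \cite[Lemma~1]{ST}, the metric $g$ is geometrically formal, and its complex
harmonic forms are sums of harmonic forms of pure type. By Theorem
\ref{thm:global}, $(M,g,J)$ is homothetic to $\Gr$. The circle $e^{tI}$ acts on
$\cH$ by algebra automorphisms. It acts trivially on the real line $\cH^2$. It also
acts trivially on the real plane $\cH^4$, since it fixes $\omega^2$. Thus $I$
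preserves $\omega$ and $u$, and Lemma \ref{lem:nosplit} gives $I=\pm J$. Finally,
complex conjugation is an antiholomorphic isometry of $\Gr$.

(2) By \cite[Theorems~1.1 and~4.1]{GZ}, $X$ is K\"ahler and carries a geometrically
formal K\"ahler metric. By the K\"ahler identities this metric is
ABC-geometrically formal, so (1) applies.
\end{proof}

\end{document}
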